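\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{example}[prop]{Example}

\title{Independence equivalence classes of odd cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ng (2021) determined all graphs that share their independence polynomial with an odd cycle, settling a conjecture and a problem of Beaton, Brown and Cameron. We give a short, self-contained proof of this theorem. The main tool is the value of the polynomial at $-1/4$, which replaces most of the original case analysis by one equation in positive integers.
\end{abstract}

\section{Definitions and Introduction}

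All graphs are finite and simple, and are taken up to isomorphism. Write $i_k(G)$ for the number of sets of $k$ pairwise nonadjacent vertices of $G$. The \emph{independence polynomial} of $G$ is $I(G,x)=\sum_k i_k(G)x^k$, and the graphs with this same polynomial form the \emph{independence equivalence class} $\mathcal{I}(G)$. They all have the same order $v$ and the same number of edges $e$, because $i_1=v$ and $i_2=\binom v2-e$.

The polynomial is multiplicative over connected components. Sorting the independent sets by whether they contain a vertex $u$ gives
\begin{equation}\label{eq:delete}
I(G,x)=I(G-u,x)+xI(G-N[u],x),
\end{equation}
where $N[u]$ consists of $u$ and its neighbours.

Let $P_m$ and $C_m$ be the path and the cycle on $m$ vertices, with $I(P_0,x)=1$. For a vertex $u$ of a graph $K$ and $a\geq0$, let $K(u,a)$ be the graph obtained by attaching at $u$ a \emph{tail of length $a$}, that is, a path $uu_1\cdots u_a$ with $a$ new vertices. Let $D_m$ be a triangle with a tail of length $m-3$, so that $D_3=C_3$. We call the graphs $C_m$ and $D_m$, for $m\geq3$, \emph{basic}. Applying \eqref{eq:delete} to a vertex of degree~2 on the cycle of a basic graph gives
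\begin{equation}\label{eq:basic}
I(C_m,x)=I(D_m,x)=I(P_{m-1},x)+xI(P_{m-3},x).
\end{equation}

The equivalence of $C_m$ and $D_m$ is due to Chism~\cite{chism}, and Oboudi~\cite{oboudi} proved that their class contains no other connected graph. Beaton, Brown and Cameron~\cite{beaton} determined $\mathcal{I}(C_n)$ when $n$ is even or a power of a prime $p\geq5$. The remaining cases were settled by Ng~\cite{ng}, whose theorem involves seven exceptional graphs:
\begin{center}
\begin{tabular}{c|l}
Graph & Description\\
\hline\hline
$G_a$ & a triangle with tails of lengths 1 and 2 at different vertices\\
$G_b$ & $C_4$ with a tail of length 2\\
$G_c$ & $C_5$ with a tail of length 1\\
$G_d$ & $D_4$ with two tails of length 1 at its leaf\\
\hline
$G'_a$ & a triangle with tails of lengths 1 and 3 at different vertices\\
$G'_b$ & $C_4$ with a tail of length 3\\
$G'_c$ & $C_6$ with a tail of length 1
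\end{tabular}
\end{center}

\begin{theorem}\cite{ng}\label{thm:main}
The classes of the odd cycles are as follows.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal{I}(C_3)=\{C_3\}$.
\item $\mathcal{I}(C_9)$ consists of $C_9$, $D_9$ and the four graphs $C_3\cup H$ with $H\in\{G_a,G_b,G_c,G_d\}$.
\item $\mathcal{I}(C_{15})$ consists of $C_{15}$, $D_{15}$ and the six graphs $C_3\cup L\cup H$ with $L\in\{C_5,D_5\}$ and $H\in\{G'_a,G'_b,G'_c\}$.
\item $\mathcal{I}(C_n)=\{C_n,D_n\}$ for every other odd $n\geq5$.
\end{enumerate}
\end{theorem}

Our proof rests on the \emph{weight} $w(G)=2^{|V(G)|}I(G,-1/4)$. The weight is multiplicative over components, equals~2 on every basic graph, and changes linearly as a tail grows. Section~\ref{sec:factor} proves these facts and factorises $I(C_n,x)$ over the reals. Section~\ref{sec:structure} shows that every component of a graph in $\mathcal{I}(C_n)$ is basic, except possibly for one, which is a basic graph with an extra tail. In Sections~\ref{sec:without} and~\ref{sec:with}, the equation $w(G)=2$ bounds both the number of components and the length of that tail, and the leading coefficient does the rest. The only outside result we use is the description of the Galois group of a cyclotomic field.

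The conclusions of Section~\ref{sec:structure} are Ng's, and build on a count of independent triples in~\cite{beaton}. The comparison of leading coefficients also appears in~\cite{ng}. Evaluation at $-1/4$ has precedents too: as we recall, the sign of $I(H,-1/4)$ is used to discard candidate components in Ng's later work on paths~\cite{ngpaths}, and evaluating the characteristic polynomial at~2 is an analogous device in the study of cospectral graphs.

The savings over~\cite{ng} have two sources. First, one field automorphism shows that the components are unicyclic, so we need neither the irreducible factors of $I(C_n,x)$ nor an induction over the divisors of $n$. Second, the exact value of the weight removes the need for Oboudi's theorem, for the divisibility argument on unions of cycles, for the parity analysis of independence numbers, for all counts of four-vertex subgraphs, and for the second-highest coefficients.

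\section{Factorisation of $I(C_n,x)$ and the weight of a graph}\label{sec:factor}

The roots of $I(C_n,x)$ were found by Alikhani and Peng~\cite{alikhani}. We derive them in the form that we need.

\begin{prop}\label{prop:roots}
Let $n\geq3$ be odd, and let $\Lambda$ be the set of numbers $2-\zeta-\zeta^{-1}$ with $\zeta^n=1$ and $\zeta\neq1$. Then
$$I(C_n,x)=\prod_{\lambda\in\Lambda}(1+\lambda x).$$
This polynomial has no repeated root, and its leading coefficient is $n$.
\end{prop}

\begin{proof}
By \eqref{eq:delete}, the polynomials of paths satisfy the recurrence $c_m=c_{m-1}+xc_{m-2}$. By \eqref{eq:basic}, so do those of cycles, starting from $I(C_3,x)=1+3x$ and $I(C_4,x)=1+4x+2x^2$. If $x=z/(1-z)^2$, the roots of $y^2=y+x$ are $1/(1-z)$ and $-z/(1-z)$. The sums of their $m$th powers satisfy the same recurrence, and for $m=0,\ldots,4$ they are $2$, $1$, $1+2x$, $1+3x$, $1+4x+2x^2$. Hence, as $n$ is odd,
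$$I\left(C_n,\frac{z}{(1-z)^2}\right)=\frac{1-z^n}{(1-z)^n}.$$
Taking $z=\zeta$ shows that $-1/\lambda$ is a root for each $\lambda\in\Lambda$. These $(n-1)/2$ distinct numbers are all the roots, since $I(C_n,x)$ has degree $(n-1)/2$. Finally, $2-\zeta-\zeta^{-1}=(1-\zeta)(1-\zeta^{-1})$, so the leading coefficient is $\prod_{\zeta^n=1,\,\zeta\neq1}(1-\zeta)=n$.
\end{proof}

The weight $w(G)=2^{|V(G)|}I(G,-1/4)$ depends only on $I(G,x)$, and it is the product of the weights of the components of $G$.

\begin{lemma}\label{lem:weight}
\begin{enumerate}[label=(\roman*)]
\item $w(K(u,a))=w(K)-a\bigl(w(K-u)-w(K)\bigr)$.
\item $w(P_m)=(m+2)/2$ for $m\geq0$.
\item Every basic graph has weight~2.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_a=K(u,a)$ for $a\geq0$, and $H_{-1}=K-u$. Applying \eqref{eq:delete} at the end of the tail gives
\begin{equation}\label{eq:tail}
I(H_a,x)=I(H_{a-1},x)+xI(H_{a-2},x)\qquad(a\geq1).
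\end{equation}
At $x=-1/4$ this becomes $w(H_a)=2w(H_{a-1})-w(H_{a-2})$. The weights therefore form an arithmetic progression, which proves~(i). Part~(ii) follows by taking $K=P_1$, since $w(P_0)=1$ and $w(P_1)=3/2$. By \eqref{eq:basic}, a basic graph of order $m$ has weight $2w(P_{m-1})-2w(P_{m-3})=2$.
\end{proof}

\begin{example}\label{ex:exceptions}
Suppose that $K$ is basic of order $m$, and that $u$ is a vertex of degree~2 on its cycle. Then $K-u=P_{m-1}$, so \eqref{eq:tail} computes $I(K(u,a),x)$ from $I(P_{m-1},x)$ and $I(C_m,x)$. With
$$p(x)=1+6x+9x^2+3x^3,\qquad q(x)=1+7x+14x^2+8x^3+x^4,$$
we obtain the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
$(m,a)$ & $C_m(u,a)$ & $D_m(u,a)$ & Independence polynomial\\
\hline\hline
$(4,2)$ & $G_b$ & $G_a$ & $p(x)$\\
$(5,1)$ & $G_c$ & $G_a$ & $p(x)$\\
\hline
$(4,3)$ & $G'_b$ & $G'_a$ & $q(x)$\\
$(6,1)$ & $G'_c$ & $G'_a$ & $q(x)$
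\end{tabular}
\end{center}
Also, \eqref{eq:delete} gives $I(G_d,x)=(1+x)^2(1+3x)+x(1+2x)=p(x)$. Since
\begin{align*}
I(C_9,x)&=1+9x+27x^2+30x^3+9x^4=(1+3x)\,p(x),\\
I(C_{15},x)&=1+15x+90x^2+275x^3+450x^4+378x^5+140x^6+15x^7\\
&=(1+3x)(1+5x+5x^2)\,q(x),
\end{align*}
and $I(C_5,x)=1+5x+5x^2$, every graph listed in Theorem~\ref{thm:main} lies in the stated class.
\end{example}

It remains to show that the lists are complete. A graph with polynomial $1+3x$ consists of three mutually adjacent vertices, which settles $n=3$. From now on, $n\geq5$ is odd, $G\in\mathcal{I}(C_n)$, and $r$ is the number of components of $G$.

\section{Structure of a graph in $\mathcal{I}(C_n)$}\label{sec:structure}

A graph is \emph{unicyclic} if it is connected and has as many edges as vertices. Such a graph contains exactly one cycle.

\begin{prop}\label{prop:unicyclic}
Every component of $G$ is unicyclic.
\end{prop}

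\begin{proof}
Let $H$ be a component with $v$ vertices and $e$ edges. Its polynomial divides $I(C_n,x)$ and has constant term~1, so $I(H,x)=\prod_{\lambda\in S}(1+\lambda x)$ for some $S\subseteq\Lambda$. The coefficients of $x$ and $x^2$ give
$$\sum_{\lambda\in S}\lambda=v,\qquad \sum_{\lambda\in S}\lambda^2=v^2-2\left(\binom v2-e\right)=v+2e.$$
For every $j$ coprime to $n$, the field $\mathbb{Q}(\exp(2\pi i/n))$ has an automorphism that raises each $n$th root of unity to the $j$th power~\cite[Chapter~2]{washington}. Let $\sigma$ be the one with $j=2$. For $\lambda=2-\zeta-\zeta^{-1}$ we have
$$\sigma(\lambda)=2-\zeta^2-\zeta^{-2}=4\lambda-\lambda^2.$$
Applying $\sigma$ to the first sum gives $v=4v-(v+2e)$, so $e=v$.
\end{proof}

\begin{definition}
If $H$ is a graph with $t(H)$ triangles, and $d(y)$ denotes the degree of a vertex $y$, the \emph{excess} of $H$ is
$$\varepsilon(H)=\sum_{y\in V(H)}\frac{(d(y)-1)(d(y)-2)}{2}-t(H).$$
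\end{definition}

The excess is additive over components. We have $\varepsilon(C_3)=-1$, and $\varepsilon(C_m)=0$ for $m\geq4$.

\begin{lemma}\label{lem:excess}
Let $H\neq C_3$ be unicyclic. Then $\varepsilon(H)\geq0$. Moreover,
\begin{enumerate}[label=(\roman*)]
\item if $\varepsilon(H)=0$, then $H$ is basic;
\item if $\varepsilon(H)=1$, then $H=K(u,a)$, where $a\geq1$, $K$ is basic of order at least~4, and $u$ has degree~2 in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t(H)\leq1$, a vertex of degree at least~4 forces $\varepsilon(H)\geq2$. We may therefore assume that all degrees are at most~3. Then $\varepsilon(H)=g-t(H)$, where $g$ counts the vertices of degree~3. Since $H$ is connected and is not $C_3$, a triangle in $H$ must contain such a vertex, and so $\varepsilon(H)\geq0$. In the case of equality, either $g=t(H)=0$ and $H$ is a cycle, or $g=t(H)=1$ and $H$ is a triangle with one tail.

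If $\varepsilon(H)=1$, then $H$ is not a cycle, so it has a leaf. Walk from this leaf to the first vertex $u$ of degree~3, and delete the $a\geq1$ vertices that precede $u$. This lowers $g$ by one and leaves the cycle intact. The remaining graph $K$ is thus unicyclic with excess~0. It is not $C_3$, and by~(i) it is basic.
\end{proof}

\begin{prop}\label{prop:structure}
If $C_3$ is not a component of $G$, then all components are basic. If $C_3$ is a component, then one component has the form in Lemma~\ref{lem:excess}(ii), and the other $r-1\geq1$ components are basic.
\end{prop}

\begin{proof}
The graph $G$ has $n$ vertices and $n$ edges. Inclusion and exclusion over the edges inside a set of three vertices gives
$$i_3(G)=\binom n3-n(n-2)+\sum_{y}\binom{d(y)}2-t(G)=\binom n3-n(n-3)+\varepsilon(G),$$
where the second equality uses $\sum_y(d(y)-1)=n$. The same formula holds for $C_n$, so $\varepsilon(G)=\varepsilon(C_n)=0$.

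At most one component is $C_3$, since $I(C_n,x)$ has no repeated root. By Proposition~\ref{prop:unicyclic} and Lemma~\ref{lem:excess}, the excesses of the components other than $C_3$ are nonnegative integers. They sum to~0 if $C_3$ is absent and to~1 if it is present. Parts~(i) and~(ii) of the lemma now give the result.
\end{proof}

\section{The case where $C_3$ is not a component}\label{sec:without}

All $r$ components are basic, so Lemma~\ref{lem:weight}(iii) gives $2^r=w(G)=w(C_n)=2$. Hence $r=1$, and $G$ is $C_n$ or $D_n$.

\section{The case where $C_3$ is a component}\label{sec:with}

Now $r\geq2$. Let $H=K(u,a)$ be the component given by Proposition~\ref{prop:structure}, and let $m\geq4$ be the order of $K$. The other components have weight~2, so $2^{r-1}w(H)=w(G)=2$. Since $w(K)=2$, Lemma~\ref{lem:weight}(i) turns this into
\begin{equation}\label{eq:key}
a\bigl(w(K-u)-2\bigr)=2-2^{2-r}.
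\end{equation}

\subsection{The subcase where $u$ is on the cycle of $K$}

Here $K-u=P_{m-1}$ has weight $(m+1)/2$, and \eqref{eq:key} reads
$$a(m-3)=4-2^{3-r}.$$
The left side is an integer, so $r$ is 2 or~3.

If $r=2$, then $a(m-3)=2$, so $(m,a)$ is $(4,2)$ or $(5,1)$. By Example~\ref{ex:exceptions}, $G=C_3\cup H$ with $H\in\{G_a,G_b,G_c\}$, and $n=9$.

If $r=3$, then $a(m-3)=3$, so $(m,a)$ is $(4,3)$ or $(6,1)$. By the same example, $H\in\{G'_a,G'_b,G'_c\}$, and $I(H,x)=q(x)$ is monic. We have $G=C_3\cup L\cup H$, where $L$ is basic of odd order $n-10$. By Proposition~\ref{prop:roots}, comparing leading coefficients gives $3(n-10)=n$. Thus $n=15$ and $L\in\{C_5,D_5\}$.

\subsection{The subcase where $u$ is not on the cycle of $K$}

Here $K=D_m$ and $u$ is an interior vertex of its tail. So $K-u=D_k\cup P_b$ for some $k\geq3$ and $b\geq1$. This graph has weight $b+2$, and \eqref{eq:key} reads
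$$ab=2-2^{2-r}.$$
The left side is an integer, so $r=2$ and $a=b=1$. Thus $G=C_3\cup H$ has order $n=k+6$, and $k$ is odd. In $H$, the neighbours of $u$ are two leaves and one vertex $y$ of $D_k$, so \eqref{eq:delete} gives
$$I(H,x)=(1+x)^2I(D_k,x)+xI(D_k-y,x).$$
The first term has larger degree than the second, and its leading coefficient is $k$ by Proposition~\ref{prop:roots}. Comparing the leading coefficients of $I(G,x)$ and $I(C_n,x)$ gives $3k=k+6$. Hence $k=3$, $n=9$ and $G=C_3\cup G_d$.

\medskip
In every case $G$ is one of the listed graphs, and Theorem~\ref{thm:main} is proved.\hfill$\square$

\end{document}
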